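\documentclass[a4paper,reqno,11pt]{amsart}

\numberwithin{equation}{section}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[abbrev]{amsrefs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\st}{\: :\:}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\id}{id}

\title[A direct proof of the limiting Sobolev inequality]{A direct proof of the limiting Sobolev inequality for canceling operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

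\begin{abstract}
By a theorem of J.\thinspace Van Schaftingen, the inequality
\[
 \norm{D^{k-1}u}_{L^{n/(n-1)}} \le C\norm{A(D)u}_{L^1}
\]
characterizes the elliptic and canceling operators among the homogeneous linear differential operators of order \(k\) on \(\R^n\), \(n \ge 2\). We give a short and self-contained proof. The cancellation yields a pointwise bound on \(D^{k-1}u\) that depends on a free base point; the inequality follows by averaging over this point and applying Fubini's theorem. The proof needs no compatibility operator, slicing, duality, singular integral estimate or multiscale analysis. It also yields the estimate for cocanceling operators and D.\thinspace Stolyarov's Hardy--Littlewood--Sobolev inequality in \(L^1\).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Sobolev inequalities for vector differential operators}
Let \(n \ge 2\), let \(k \ge 1\) and let \(V\) and \(E\) be finite-dimensional Euclidean spaces. A homogeneous differential operator of order \(k\) on \(\R^n\) from \(V\) to \(E\) and its symbol are written as
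\[
  A(D) = \sum_{\abs{\alpha}=k} A_\alpha \partial^\alpha
  \qquad\text{and}\qquad
  A(\xi) = \sum_{\abs{\alpha}=k} \xi^\alpha A_\alpha,
\]
with coefficients \(A_\alpha\) in the space \(\Lin(V; E)\) of linear maps from \(V\) to \(E\). Whether \(A(D)u\) can take the place of \(D^k u\) in the limiting Sobolev inequality depends on two properties of the symbol.

\begin{definition}
One calls \(A(D)\) \emph{elliptic} when \(\ker A(\xi) = \{0\}\) for all \(\xi \in \R^n \setminus \{0\}\), and \emph{canceling} when
\[
  \bigcap_{\xi \in \R^n \setminus\{0\}} A(\xi)[V]=\{0\}.
\]
\end{definition}

Our purpose is to give a simple proof of

\begin{theorem}[J.\thinspace Van Schaftingen, 2013 \cite{VS2013}*{theorem 1.3}]
\label{theoremMain}
For an operator \(A(D)\) as above\footnote{The assumption \(n \ge 2\) is implicit in the original statement. When \(n = 1\), no operator with \(V \ne \{0\}\) is both elliptic and canceling, although \(\norm{u^{(k-1)}}_{L^\infty} \le \norm{u^{(k)}}_{L^1}\) \cite{VS2013}*{remark 5.1}.}, there exists a constant \(C\) such that all \(u \in C^\infty_c(\R^n; V)\) satisfy
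\begin{equation}
\label{ineqMain}
  \norm{D^{k-1}u}_{L^{n/(n-1)}} \le C\norm{A(D) u}_{L^1}
\end{equation}
precisely when \(A(D)\) is both elliptic and canceling.
\end{theorem}

Among the instances of \eqref{ineqMain} are the inequality of E.\thinspace Gagliardo \cite{Gagliardo} and L.\thinspace Nirenberg \cite{Nirenberg} for the gradient, that of M.\thinspace J.\thinspace Strauss \cite{Strauss} for the symmetric derivative, and those of J.\thinspace Bourgain and H.\thinspace Brezis \citelist{\cite{BB2004}\cite{BB2007}} and of L.\thinspace Lanzani and E.\thinspace M.\thinspace Stein \cite{LS} for differential forms.

\subsection{The known proofs}
The original proof of \eqref{ineqMain} has four steps. One constructs a cocanceling differential operator \(L(D)\) that annihilates \(f = A(D)u\). One reduces the constraint \(L(D)f=0\) to a higher-order divergence condition. One deduces from this condition a bound on \(f\) in \(\dot{W}^{-1, n/(n-1)}\) by the main estimate of \cite{VS2008}, whose proof slices \(\R^n\) into hyperplanes and decomposes a test function on each of them with the Morrey--Sobolev embedding. One finally returns to \(D^{k-1}u\) by the Calder\'on--Zygmund theorem. The more recent exposition \cite{VS2024} also goes through a compatibility operator, a duality estimate and singular integrals.

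D.\thinspace Spector and J.\thinspace Van Schaftingen \cite{SVS} have treated a particular class of operators by Gagliardo's lemma. D.\thinspace Stolyarov \citelist{\cite{Stolyarov2022}\cite{Stolyarov2026}} has found a second general approach, based on the heat flow, a compactness argument and a combinatorial analysis over all scales. It gives finer results and is much longer.

\subsection{Potentials of $L^1\mskip1mu$ vector fields with vanishing averages}
We shall use a single property of \(f = A(D)u\): for a fixed matrix-valued weight \(W\) in the Schwartz class \(\Sch\) such that \(W(0) = \id\), one has
\begin{equation}
\label{eqAverages}
  \int_{\R^n} W\Bigl(\frac{y-z}{r}\Bigr) f(y) \,dy = 0
  \qquad \text{for all \(z \in \R^n\) and \(r > 0\)}.
\end{equation}
The weight is given by an explicit formula in terms of \(A(\xi)\) (lemma~\ref{lemmaWeight}). Since \(D^{k-1} u\) is the convolution of \(f\) with a kernel homogeneous of degree \(1-n\) (lemma~\ref{lemmaKernel}), the inequality \eqref{ineqMain} is then the case \(p = \frac{n}{n-1}\) of

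\begin{theorem}
\label{theoremPotential}
Let \(p \in (1, 2]\) and \(a = n/p\), and let \(E\) and \(F\) be finite-dimensional Euclidean spaces. Let \(K \in C^1(\R^n \setminus \{0\}; \Lin(E; F))\) be positively homogeneous of degree \(-a\) and let \(W \in \Sch(\R^n; \Lin(E; E))\) satisfy \(W(0) = \id\). There exists a constant \(C\) such that, whenever \(f \in L^1(\R^n; E)\) satisfies \eqref{eqAverages},
\[
  \norm{K \ast f}_{L^p} \le C \norm{f}_{L^1}.
\]
\end{theorem}

The trivial bound on \(\abs{K \ast f}\) is the potential \(U = \abs{\,\cdot\,}^{-a} \ast \abs{f}\), which just fails to be in \(L^p\). Given any base point \(z\), the condition \eqref{eqAverages} improves this bound by damping the contribution of the mass that lies near \(z\). We average the improved bounds, weighting each \(z\) by its own contribution to \(U(x)\). After this, the integral in \(x\) can be evaluated by scaling.

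Theorem~\ref{theoremPotential} is proved in section~\ref{sectionPotential}. The sufficiency in theorem~\ref{theoremMain} is proposition~\ref{propositionSufficient}, and the necessity is the object of propositions~\ref{propositionElliptic} and~\ref{propositionCanceling}. These proofs use only elementary integration theory and the Fourier transform on \(\Sch\). Section~\ref{sectionOther}, which is not needed for theorem~\ref{theoremMain}, derives two further known results from theorem~\ref{theoremPotential}. We do not recover the endpoint Lorentz and Besov refinements of \citelist{\cite{Stolyarov2022}\cite{Stolyarov2026}}, nor the strong estimates of \cite{BB2007}.

\subsection{Related arguments}
The idea of subtracting from the kernel a localized copy of its value at a base point comes from the proof of Hardy inequalities by P.\thinspace Bousquet and J.\thinspace Van Schaftingen \cite{BVS}, which followed work of V.\thinspace Maz'ya \cite{Mazya} and of P.\thinspace Bousquet and P.\thinspace Mironescu \cite{BM}. Lemma~\ref{lemmaPointwise} is a variant of their pointwise estimate. In \cite{BVS} the subtracted term is handled with \(L(D)\), the base point stays at the origin, and the argument gives weighted \(L^q\) estimates on \(D^{k-1}u\) for \(q < \frac{n}{n-1}\).

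The local comparison of \(f\) with a point mass is central in D.\thinspace Stolyarov's proof of Maz'ya's \(\Phi\)-inequalities \cite{StolyarovPhi}. The closest precedent for our averaging is the work of Z.\thinspace Long and W.\thinspace Zou on those inequalities \cite{LZ}*{\S 2}. They also distribute the base point according to \(\abs{f}\), and they sum the \((p-2)\)-th powers of local masses by a discrete form of lemma~\ref{lemmaMass}. They do so on each shell of a decomposition of the kernel, and then estimate the interactions between the shells.

What seems to be new here is that the Sobolev inequality follows from the Hardy-type pointwise estimate by one averaging against the whole potential \(U\), and that the weight \(W\) can replace the compatibility operator.

\section{Estimates on potentials of $L^1$ vector fields}
\label{sectionPotential}

In this section \(p\), \(a\), \(K\), \(W\) and \(f\) are as in theorem~\ref{theoremPotential}, with \(\norm{f}_{L^1} > 0\), and constants depend only on \(n\), \(p\), \(K\) and \(W\). We set
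\[
  d\mu(y) = \abs{f(y)}\,dy
  \qquad\text{and}\qquad
  U(x) = \int_{\R^n} \frac{d\mu(y)}{\abs{x-y}^a}.
\]
The function \(U\) is positive, and it is finite almost everywhere because \(0 < a < n\). Wherever \(U\) is finite, \(K \ast f\) is defined and \(\abs{K \ast f} \le C U\).

\subsection{A pointwise estimate}
The condition \eqref{eqAverages} is used only in

\begin{lemma}
\label{lemmaPointwise}
If \(U(x) < \infty\), then for every \(z \in \R^n \setminus \{x\}\),
\[
  \abs{K \ast f(x)} \le C \int_{\R^n} \frac{\abs{y-z}}{\abs{x-z}+\abs{y-z}}\, \frac{d\mu(y)}{\abs{x-y}^a}.
\]
\end{lemma}

\begin{proof}
By \eqref{eqAverages} with \(r = \abs{x-z}\),
\[
  K \ast f(x) = \int_{\R^n} \Bigl(K(x-y) - K(x-z)\, W\Bigl(\frac{y-z}{\abs{x-z}}\Bigr)\Bigr) f(y)\,dy.
\]
We compare this kernel with the one in the statement. As functions of \((x, y, z)\), both are invariant under translations and homogeneous of degree \(-a\). It is thus enough to check, for \(z=0\), \(\abs{x}=1\) and \(y \ne x\), that
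\begin{equation}
\label{ineqKernel}
  \abs{K(x-y) - K(x) W(y)} \le C \frac{\abs{y}}{1+\abs{y}}\, \frac{1}{\abs{x-y}^a}.
\end{equation}
If \(\abs{y} \le \frac{1}{2}\), then \(\frac{1}{2} \le \abs{x-y} \le \frac{3}{2}\), and the left-hand side is at most \(C \abs{y}\) by the mean value inequality, since \(W(0)=\id\). If \(\abs{y} \ge \frac{1}{2}\), then \(\frac{\abs{y}}{1+\abs{y}} \ge \frac{1}{3}\), while \(\abs{K(x-y)} \le C \abs{x-y}^{-a}\) and \(\abs{W(y)} \le C(1+\abs{y})^{-a} \le C\abs{x-y}^{-a}\). In both cases \eqref{ineqKernel} follows.
\end{proof}

\subsection{The distribution of the mass around a point}
For \(y, z \in \R^n\), let
\[
  m(y, z) = \mu\bigl(B_{\abs{y-z}}(z)\bigr)
\]
be the mass that is closer to \(z\) than \(y\) is.

\begin{lemma}
\label{lemmaMass}
For every \(z \in \R^n\), one has \(m(y, z) > 0\) for \(\mu\)-almost every \(y\), and
\[
  \int_{\R^n} m(y, z)^{p-2}\,d\mu(y) = \int_0^{\norm{f}_{L^1}} t^{p-2}\,dt = \frac{\norm{f}_{L^1}^{p-1}}{p-1}.
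\]
\end{lemma}

\begin{proof}
Let \(0 \le t < \norm{f}_{L^1}\). Since \(r \mapsto \mu(B_r(z))\) is continuous and nondecreasing, there is a largest \(r \ge 0\) at which it equals \(t\). The set \(\{y \st m(y,z) \le t\} = \{y \st \abs{y-z} \le r\}\) then has \(\mu\)-measure \(t\). Hence the image of \(\mu\) under \(m(\cdot, z)\) is the Lebesgue measure on \((0, \norm{f}_{L^1})\).
\end{proof}

\subsection{Averaging over the base point}
We now combine the two lemmas.

\begin{proof}[Proof of theorem~\ref{theoremPotential}]
Let \(x\) be such that \(U(x) < \infty\), and write \(\rho = \abs{x-z} + \abs{y-z}\). We multiply the estimate of lemma~\ref{lemmaPointwise} by \(\abs{x-z}^{-a}\) and integrate it against \(d\mu(z)\):
\[
  \abs{K \ast f(x)}\, U(x) \le C \iint \frac{\abs{y-z}}{\rho\, \abs{x-y}^a \abs{x-z}^a}\,d\mu(y)\,d\mu(z).
\]
Since \(\abs{K \ast f}^{p-1} \le C U^{p-1}\), this gives
\begin{equation}
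\label{ineqAveraged}
  \abs{K \ast f(x)}^p \le C \iint U(x)^{p-2} \frac{\abs{y-z}}{\rho\, \abs{x-y}^a \abs{x-z}^a}\,d\mu(y)\,d\mu(z).
\end{equation}
By lemma~\ref{lemmaMass}, we may discard the pairs with \(m(y,z) = 0\), and in particular those with \(y = z\). The ball \(B_{\abs{y-z}}(z)\) is contained in \(B_\rho(x)\), so that \(U(x) \ge m(y,z)\rho^{-a}\). As \(p \le 2\) and \(ap = n\), we get
\begin{equation}
\label{ineqLower}
  U(x)^{p-2} \le m(y,z)^{p-2} \rho^{2a-n}.
\end{equation}

We insert \eqref{ineqLower} into \eqref{ineqAveraged} and integrate first with respect to \(x\). With \(\omega = \frac{y-z}{\abs{y-z}}\), the change of variable \(x = z + \abs{y-z} w\) gives
\[
  \int_{\R^n} \frac{\abs{y-z}\, \rho^{2a-n-1}}{\abs{x-y}^a \abs{x-z}^a}\,dx
  = \int_{\R^n} \frac{(1+\abs{w})^{2a-n-1}}{\abs{w-\omega}^a \abs{w}^a}\,dw.
\]
The last integral is finite, because \(a < n\) and the integrand is \(O(\abs{w}^{-n-1})\) at infinity. By rotation invariance, it does not depend on the unit vector \(\omega\). Fubini's theorem and lemma~\ref{lemmaMass} now yield
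\[
  \int_{\R^n} \abs{K \ast f}^p \le C' \iint m(y,z)^{p-2}\,d\mu(y)\,d\mu(z) = \frac{C'}{p-1} \norm{f}_{L^1}^p. \qedhere
\]
\end{proof}

\section{Sufficiency of the ellipticity and the cancellation}
\label{sectionSufficient}

We use the Fourier transform \(\widehat{g}(\xi) = \int_{\R^n} e^{-2\pi i x \cdot \xi} g(x)\,dx\), and extend linear maps to the complexified spaces. Recall that \(g\) is real when \(\widehat{g}(-\xi) = \overline{\widehat{g}(\xi)}\). If \(A(D)\) is elliptic, then
\[
  A^\dagger(\xi) = \bigl(A(\xi)^* A(\xi)\bigr)^{-1} A(\xi)^*
\]
is smooth on \(\R^n \setminus \{0\}\) and satisfies \(A^\dagger(t\xi) = t^{-k} A^\dagger(\xi)\) for every \(t \in \R \setminus \{0\}\). Moreover, \(A^\dagger(\xi) A(\xi) = \id\), and \(A(\xi) A^\dagger(\xi)\) is the orthogonal projector onto \(A(\xi)[V]\). We fix a nonnegative radial function \(\psi \in C^\infty_c(\R^n \setminus \{0\})\), normalized so that
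\begin{equation}
\label{eqPsi}
  \int_0^\infty \psi\Bigl(\frac{\xi}{t}\Bigr) \frac{dt}{t} = 1 \qquad \text{for every \(\xi \ne 0\)}.
\end{equation}

\subsection{Construction of the kernel}
The ellipticity provides the kernel \(K\). This is classical (see for example \citelist{\cite{BVS}*{lemma 2.1}\cite{VS2024}}); we include the proof for completeness.

\begin{lemma}
\label{lemmaKernel}
Let \(A(D)\) be elliptic and let \(\alpha \in \N^n\) with \(\abs{\alpha} = k-1\). There exists \(K \in C^\infty(\R^n \setminus \{0\}; \Lin(E; V))\), positively homogeneous of degree \(1-n\), such that \(\partial^\alpha u = K \ast A(D) u\) for every \(u \in C^\infty_c(\R^n; V)\).
\end{lemma}

\begin{proof}
Set \(f = A(D)u\) and \(b(\xi) = (2\pi i)^{-1} \xi^\alpha A^\dagger(\xi)\), so that \(\widehat{\partial^\alpha u} = b \widehat{f}\). The function \(b\) is homogeneous of degree \(-1\) and \(b(-\xi) = \overline{b(\xi)}\). Define \(H \in \Sch(\R^n; \Lin(E; V))\) by \(\widehat{H} = \psi b\), and
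\[
  K(x) = \int_0^\infty t^{n-1} H(tx) \frac{dt}{t}.
\]
Since \(n \ge 2\) and \(H \in \Sch\), one has \(\int_0^\infty t^{n-2} \abs{H(tx)}\,dt \le C \abs{x}^{1-n}\), and \(K\) is smooth and homogeneous of degree \(1-n\) on \(\R^n \setminus \{0\}\). The Fourier transform of \(x \mapsto t^{n-1}H(tx)\) is \(\psi(\xi/t) b(\xi)\). Hence, by Fubini's theorem and \eqref{eqPsi},
\[
  K \ast f(x) = \int_0^\infty \int_{\R^n} e^{2\pi i x \cdot \xi}\, \psi\Bigl(\frac{\xi}{t}\Bigr) \widehat{\partial^\alpha u}(\xi)\,d\xi\, \frac{dt}{t} = \partial^\alpha u(x). \qedhere
\]
\end{proof}

\subsection{Construction of the weight}
The cancellation provides the weight \(W\).

\begin{lemma}
\label{lemmaWeight}
Let \(A(D)\) be elliptic and canceling. There exists \(W \in \Sch(\R^n; \Lin(E; E))\) with \(W(0) = \id\) such that \(f = A(D)u\) satisfies \eqref{eqAverages} for every \(u \in C^\infty_c(\R^n; V)\).
\end{lemma}

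\begin{proof}
Let \(P(\xi) = \id - A(\xi) A^\dagger(\xi)\) be the orthogonal projector with kernel \(A(\xi)[V]\), and let \(M = \int_{\R^n} \psi(\xi) P(\xi)\,d\xi\). If \(Me = 0\), then
\[
  \int_{\R^n} \psi(\xi) \abs{P(\xi) e}^2\,d\xi = e \cdot Me = 0.
\]
Thus \(P(\xi) e = 0\) wherever \(\psi(\xi) > 0\), and by homogeneity for every \(\xi \ne 0\). As \(A(D)\) is canceling, \(e = 0\). Therefore \(M\) is invertible, and we can set
\[
  W(y) = M^{-1} \int_{\R^n} e^{-2\pi i y \cdot \xi}\, \psi(\xi) P(\xi)\,d\xi.
\]
Since \(\psi P\) is smooth, even and compactly supported, \(W\) is a real Schwartz function, and \(W(0) = \id\). For every \(f \in L^1(\R^n; E)\), Fubini's theorem gives
\begin{equation}
\label{eqWeightFourier}
  \int_{\R^n} W\Bigl(\frac{y-z}{r}\Bigr) f(y)\,dy
  = M^{-1} \int_{\R^n} e^{2\pi i z \cdot \xi/r}\, \psi(\xi) P(\xi) \widehat{f}\Bigl(\frac{\xi}{r}\Bigr)\,d\xi.
\end{equation}
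When \(f = A(D)u\), one has \(\widehat{f}(\xi/r) = (2\pi i/r)^k A(\xi) \widehat{u}(\xi/r)\), and the right-hand side vanishes because \(P(\xi) A(\xi) = 0\).
\end{proof}

\subsection{The limiting inequality}
One implication of theorem~\ref{theoremMain} now follows.

\begin{proposition}
\label{propositionSufficient}
Every elliptic and canceling operator \(A(D)\) satisfies \eqref{ineqMain}.
\end{proposition}

\begin{proof}
For each \(\alpha\) with \(\abs{\alpha} = k-1\), apply theorem~\ref{theoremPotential} to \(f = A(D)u\), with \(p = \frac{n}{n-1} \in (1, 2]\), \(a = n-1\), the kernel of lemma~\ref{lemmaKernel} and the weight of lemma~\ref{lemmaWeight}.
\end{proof}

\section{Necessity of the two conditions}
\label{sectionNecessary}

For the converse we shorten the arguments of \cite{VS2013}*{propositions 2.2, 5.1 and 5.5}, with essentially the same test functions. No new idea is involved.

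\subsection{The ellipticity}
We compress a vector field in one direction.

\begin{proposition}
\label{propositionElliptic}
If \eqref{ineqMain} holds for all \(u \in C^\infty_c(\R^n; V)\), then \(A(D)\) is elliptic.
\end{proposition}

\begin{proof}
Assume that \(A(\xi) v = 0\) with \(\abs{\xi} = 1\), and choose orthonormal coordinates in which \(\xi = (1, 0, \dotsc, 0)\). The coefficient of \(\partial_1^k\) in \(A(D)\) then annihilates \(v\). Take \(\varphi \in C^\infty_c(\R^n)\) with \(\partial_1^{k-1} \varphi \not\equiv 0\), and for \(\lambda \ge 1\) set \(u_\lambda(x) = \varphi(\lambda x_1, x_2, \dotsc, x_n) v\). Each nonzero term of \(A(D)u_\lambda\) contains at most \(k-1\) derivatives in \(x_1\), so that \(\norm{A(D) u_\lambda}_{L^1} \le C \lambda^{k-2}\). On the other hand,
\[
  \norm{\partial_1^{k-1} u_\lambda}_{L^{n/(n-1)}} = \lambda^{k-2+\frac{1}{n}} \abs{v}\, \norm{\partial_1^{k-1} \varphi}_{L^{n/(n-1)}}.
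\]
Letting \(\lambda \to \infty\) in \eqref{ineqMain}, we obtain \(v = 0\).
\end{proof}

\subsection{The cancellation}
We let \(A(D)u\) approach a Dirac mass.

\begin{proposition}
\label{propositionCanceling}
If \eqref{ineqMain} holds for all \(u \in C^\infty_c(\R^n; V)\), then \(A(D)\) is canceling.
\end{proposition}

\begin{proof}
The operator is elliptic by proposition~\ref{propositionElliptic}, and \eqref{ineqMain} extends by density to \(\Sch(\R^n; V)\). Let \(e \in \bigcap_{\xi \ne 0} A(\xi)[V]\). Choose a real function \(\eta \in \Sch(\R^n)\) with \(\widehat{\eta} = 1\) near \(0\), and set \(g_\lambda(x) = \lambda^n \eta(\lambda x) - \lambda^{-n} \eta(x/\lambda)\). Since \(\widehat{g_\lambda}\) vanishes near \(0\), the formula
\[
  \widehat{u_\lambda}(\xi) = (2\pi i)^{-k}\, \widehat{g_\lambda}(\xi) A^\dagger(\xi) e
\]
defines \(u_\lambda \in \Sch(\R^n; V)\). As \(A(\xi) A^\dagger(\xi) e = e\), we have \(A(D) u_\lambda = g_\lambda e\), which is bounded in \(L^1\) uniformly in \(\lambda\). For \(\varphi \in C^\infty_c(\R^n)\), one integration by parts, H\"older's inequality and \eqref{ineqMain} give
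\[
  \Bigabs{\int_{\R^n} \varphi\, g_\lambda e} \le C \norm{D^{k-1} u_\lambda}_{L^{n/(n-1)}} \norm{D\varphi}_{L^n} \le C' \norm{D\varphi}_{L^n},
\]
with \(C'\) independent of \(\lambda\) and \(\varphi\). Letting \(\lambda \to \infty\), we get \(\abs{\varphi(0)}\, \abs{e} \le C' \norm{D\varphi}_{L^n}\). Take now \(\varphi(x) = \theta(\abs{x}^\varepsilon)\), where \(\theta \in C^\infty_c(\R)\) equals \(1\) near \(0\). Then \(\varphi(0) = 1\) and
\[
  \norm{D\varphi}_{L^n}^n = \varepsilon^{n-1} \abs{\mathbf{S}^{n-1}} \int_0^\infty \abs{\theta'(t)}^n t^{n-1}\,dt,
\]
which tends to \(0\) with \(\varepsilon\) since \(n \ge 2\). Hence \(e = 0\).
\end{proof}

This completes the proof of theorem~\ref{theoremMain}.

\section{Other classes of $L^1$ vector fields}
\label{sectionOther}

\subsection{Cocanceling operators}
The duality estimate on which the original proof of theorem~\ref{theoremMain} rests is also a consequence of theorem~\ref{theoremPotential}.

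\begin{corollary}[J.\thinspace Van Schaftingen, 2013 \cite{VS2013}*{theorem 1.4}]
Assume that the homogeneous differential operator \(L(D)\) on \(\R^n\) from \(E\) to \(F\) is cocanceling, that is, \(\bigcap_{\xi \ne 0} \ker L(\xi) = \{0\}\). Then
\[
  \Bigabs{\int_{\R^n} f \cdot \varphi} \le C \norm{f}_{L^1} \norm{D\varphi}_{L^n}
\]
whenever \(\varphi \in C^\infty_c(\R^n; E)\) and \(f \in L^1(\R^n; E)\) is a distributional solution of \(L(D) f = 0\).
\end{corollary}

\begin{proof}
Define \(M\) and \(W\) as in the proof of lemma~\ref{lemmaWeight}, with the even polynomial \(P(\xi) = L(\xi)^* L(\xi)\). The map \(M\) is invertible because \(e \cdot Me = \int_{\R^n} \psi(\xi) \abs{L(\xi) e}^2\,d\xi\) and \(L(D)\) is cocanceling. Since \(L(\xi) \widehat{f}(\xi) = 0\) for every \(\xi\) and \(L\) is homogeneous, \eqref{eqWeightFourier} shows that \(f\) satisfies \eqref{eqAverages}.

The derivatives \(N_j(x) = x_j/(\abs{\mathbf{S}^{n-1}}\, \abs{x}^n)\) of the fundamental solution of \(\Delta\) are odd and homogeneous of degree \(1-n\), and \(\varphi = \sum_{j=1}^n N_j \ast \partial_j \varphi\). By Fubini's theorem,
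\[
  \int_{\R^n} f \cdot \varphi = - \sum_{j=1}^n \int_{\R^n} (N_j \ast f) \cdot \partial_j \varphi.
\]
We conclude by H\"older's inequality and theorem~\ref{theoremPotential} with \(K = N_j \id\).
\end{proof}

\subsection{Invariant spaces of distributions}
The constraint on \(f\) need not be differential. We denote by \(I_s\) the Riesz potential of order \(s \in (0, n)\), whose kernel is a multiple of \(\abs{x}^{s-n}\).

\begin{corollary}[D.\thinspace Stolyarov, 2022 \cite{Stolyarov2022}*{theorem 1}]
Let \(X\) be a closed linear subspace of \(\Sch'(\R^n; E)\) that is invariant under translations and dilations and contains no Dirac mass \(\delta_0 e\) with \(e \ne 0\), and let \(s \in (0, n)\). Then all \(f \in X \cap L^1(\R^n; E)\) satisfy
\[
  \norm{I_s f}_{L^{n/(n-s)}} \le C \norm{f}_{L^1}.
\]
\end{corollary}

\begin{proof}
Let \(X^\perp \subseteq \Sch(\R^n; E)\) be the annihilator of \(X\). If \(e \cdot \varphi(0) = 0\) for every \(\varphi \in X^\perp\), then \(\delta_0 e \in X\) by the Hahn--Banach theorem, and so \(e = 0\). Given an orthonormal basis \((e_j)\) of \(E\), there are thus \(\varphi_j \in X^\perp\) such that \(\varphi_j(0) = e_j\). Set \(W(y) e = \sum_j (\varphi_j(y) \cdot e)\, e_j\). Then \(W(0) = \id\), and every \(f \in X \cap L^1\) satisfies \eqref{eqAverages} by the invariance of \(X\).

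If \(s \le \frac{n}{2}\), theorem~\ref{theoremPotential} applies with \(p = \frac{n}{n-s}\). If \(s > \frac{n}{2}\), we write \(I_s = I_{s-n/2} I_{n/2}\) and use in addition the classical Hardy--Littlewood--Sobolev inequality, by which \(I_{s-n/2}\) is bounded from \(L^2\) to \(L^{n/(n-s)}\) \cite{Stein}*{chapter V, theorem 1}.
\end{proof}

\end{document}
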